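\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm, bottom=2.5cm, left=3cm, right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ld}{\mathrm{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Finite rank, weak-$\ld^1$ orbit equivalence\\ and even Kakutani equivalence}
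\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that any two systems of finite rank, or more generally of local rank one, admit an orbit equivalence whose cocycles have tails $o(1/t)$ and are $\varphi$-integrable for a prescribed sublinear map $\varphi$. This extends theorems of Correia and of Correia and Petrakos on rank-one systems, and takes them to the weak-$\ld^1$ endpoint. The tail is optimal: no fixed rate $o(1/t)$ works for all rank-one systems, even when the second system is the universal odometer.

We then determine what remains true in the whole even Kakutani class of the universal odometer. One cocycle can always be made $\varphi$-integrable, for any sublinear $\varphi$, but no unbounded $\varphi$ works for both. In fact, even Kakutani equivalence fails to imply $\varphi$-integrable orbit equivalence in every class and for every $\varphi$ tending to infinity. This answers the $\varphi$-integrable part of a question of Correia.
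\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

By Dye's theorem~\cite{Dye}, any two ergodic probability measure-preserving bijections $T$ and $S$ of a standard atomless probability space have the same orbits after one of them is conjugated. Such a conjugation is an \emph{orbit equivalence}, and its \emph{cocycles} are the integer-valued functions given by $Tx=S^{c_T(x)}x$ and $Sx=T^{c_S(x)}x$. Quantitative orbit equivalence asks how small these functions can be. If one of them is integrable, then $T$ is conjugate to $S$ or to $S^{-1}$, by Belinskaya's theorem~\cite{Bel}. One therefore considers weaker conditions, such as \emph{$\varphi$-integrability}, which means $\int\varphi(|c|)\,\mathrm{d}\mu<\infty$ for both cocycles. Carderi, Joseph, Le Ma\^itre and Tessera~\cite{CJLT} showed that Belinskaya's theorem fails for every \emph{sublinear} map $\varphi$, that is, whenever $\varphi(t)=o(t)$.

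\paragraph{From odometers to rank-one systems.}
Kerr and Li~\cite{KL} built an orbit equivalence between any odometer and the universal odometer whose cocycles have finite entropy (a \emph{Shannon} orbit equivalence). Correia extended their construction to what he calls flexible classes of rank-one systems.

\begin{theorem*}[Correia~\cite{Cor}]
If $\varphi(t)=o(t^{1/3})$, then every flexible class contains a system which is $\varphi$-integrably orbit equivalent to the universal odometer.
\end{theorem*}

Naryshkin and Petrakos~\cite{NP} reached every sublinear $\varphi$ for pairs of odometers, and their method was then adapted to rank one.

\begin{theorem*}[Correia, Petrakos~\cite{CP}]
Any two rank-one systems are $\varphi$-integrably orbit equivalent, for every sublinear map $\varphi$.
\end{theorem*}

\paragraph{The optimal tail.}
This does not settle the size of the cocycles. For a sublinear increasing $\varphi$, integrability only gives $\mu(|c|\geq t)=o(1/\varphi(t))$, which is always weaker than the weak-$\ld^1$ bound $O(1/t)$. In the other direction, Belinskaya's theorem only excludes summable tails, so it leaves room for $1/(t\log t)$. Our first two theorems close this gap. The first one also holds well beyond rank one.

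\begin{theoremletter}\label{thA}
Let $T$ and $S$ be systems of local rank one, let $\varphi\colon\R_+\to\R_+$ be sublinear and let $\eps>0$. There is an orbit equivalence between $T$ and $S$ such that each of its two cocycles $c$ is $\varphi$-integrable and satisfies
\[
\mu(|c-1|\geq t)\leq\frac{\eps}{t}\ \text{ for all }t>0,\qquad \mu(|c|\geq t)\underset{t\to+\infty}{=}o\left(\frac1t\right).
\]
\end{theoremletter}

Local rank one (Definition~\ref{deflr1}) holds for every system of finite rank. The theorem thus applies to all rank-one systems, all ergodic interval exchange transformations and all aperiodic primitive substitution subshifts (see~\cite{Fer97}). By the tail bound, a single orbit equivalence is $\psi$-integrable for all non-decreasing $\psi$ with $\sum\psi(n)/n^2<\infty$.

Given a positive function $\tau$ on the positive integers, we say that an orbit equivalence \emph{has tails $O(\tau)$} if both cocycles satisfy $\mu(|c|\geq t)=O(\tau(t))$.

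\begin{theoremletter}\label{thB}
If $\tau(t)=o(1/t)$, then there is a rank-one system which has no orbit equivalence with tails $O(\tau)$ to the universal odometer, nor to any other system with discrete spectrum.
\end{theoremletter}

\paragraph{The even Kakutani class.}
Systems of local rank one are loosely Bernoulli with zero entropy~\cite{Fer84}, so they are evenly Kakutani equivalent to the universal odometer. One would like to extend the above results to this entire class. Correia asked more generally whether even Kakutani equivalence implies Shannon orbit equivalence, or $\varphi$-integrable orbit equivalence for some $\varphi$~\cite[Question~1.4]{Cor}, and he later showed that $\ld^p$ orbit equivalence for $p<1/2$ does not imply Kakutani equivalence~\cite{Cor2}. We do not address the Shannon part of his question. The other part has a negative answer in every even Kakutani class.

\begin{theoremletter}\label{thC}
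Let $S$ be any system and assume that $\tau(t)\to0$. There is a system $T$, evenly Kakutani equivalent to $S$, which has no orbit equivalence with tails $O(\tau)$ to $S$. In particular, given any $\varphi$ tending to $+\infty$, we can choose $T$ so that it is not $\varphi$-integrably orbit equivalent to $S$.
\end{theoremletter}

If only one cocycle is to be controlled, the extension to the class of the universal odometer does hold.

\begin{theoremletter}\label{thD}
Let $T$ and $S$ be loosely Bernoulli systems with zero entropy and let $\varphi$ be sublinear. There is an orbit equivalence between them for which $c_T$ is $\varphi$-integrable.
\end{theoremletter}

A concave map which is not sublinear dominates a non-zero linear map. Theorems~\ref{thC} and~\ref{thD}, Markov's inequality and Belinskaya's theorem therefore give a complete answer for this class.

\begin{corollary}
Let $\varphi,\psi\colon\R_+\to\R_+$ be concave and non-decreasing, and let $S$ be the universal odometer. The following are equivalent:
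\begin{enumerate}
\item every $T$ evenly Kakutani equivalent to $S$ admits an orbit equivalence with $S$ such that $c_T$ is $\varphi$-integrable and $c_S$ is $\psi$-integrable;
\item one of the two maps is bounded and the other is sublinear.
\end{enumerate}
\end{corollary}

\paragraph{The strategy.}
For Theorems~\ref{thA} and~\ref{thD}, we build a universal odometer on the orbits of a given system, as in~\cite{KL,Cor}. We do so for $T$ and $S$ in alternation, in the spirit of the back-and-forth method of~\cite{NP,CP}. In place of cutting and stacking we use successive rearrangements of orbit segments, a point of view which comes from Rudolph's restricted orbit equivalence~\cite{Rud}. The rearrangements for local rank one match names with towers of many different heights, as in the classical proofs of loose Bernoullicity~\cite{ORW,Fer84}. The weak-$\ld^1$ bound comes from moving only a small proportion of the points at each scale.

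Theorem~\ref{thB} rests on a weak law of large numbers (Proposition~\ref{weaklaw}): an orbit equivalence with tails $o(1/t)$ is almost isometric on most long orbit segments. Theorem~\ref{thC} adapts an idea from the theory of filtrations. Dubins, Feldman, Smorodinsky and Tsirelson~\cite{DFST} showed that an equivalent change of measure can make the filtration of a coin-tossing sequence non-standard, and \'Emery and Schachermayer~\cite{ES} obtained a version for time changes of Brownian motion. We use a density of this kind as a roof function. Our final coupling estimate is a variant of the ``non-cosiness'' argument of that theory. No result on filtrations is assumed.

\begin{question}
Does Theorem~\ref{thD} hold for every pair of evenly Kakutani equivalent systems?
\end{question}

\paragraph{Outline of the paper.}
Section~\ref{secprel} contains the preliminaries. In Section~\ref{secsort} we define sortable systems and give two families of examples. In Section~\ref{secoe} we build orbit equivalences between sortable systems and deduce Theorems~\ref{thA} and~\ref{thD}. Theorems~\ref{thB} and~\ref{thC} are proved in Section~\ref{secopt}, which is independent of Sections~\ref{secsort} and~\ref{secoe}.

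\section{Preliminaries}\label{secprel}

\paragraph{Basics of ergodic theory.}
A \textbf{system} is an ergodic probability measure-preserving (p.m.p.) bijection of a standard atomless probability space $(X,\mu)$. Null sets are ignored. We write $[N]=\{0,\ldots,N-1\}$ and we view a finite partition as a measurable map $P$ from $X$ to a finite alphabet. The \textbf{name} of length $N$ of $x$ is the word $(P(T^ix))_{i\in[N]}$. A \textbf{tower} of height $h$ and base $B$ is a family of disjoint \textbf{levels} $B,TB,\ldots,T^{h-1}B$. We use the strong form of Rokhlin's lemma (see~\cite{Shi}): given $h$, $\eps>0$ and a finite partition, there is a tower of height $h$ and measure at least $1-\eps$ whose base is independent of the partition.

The \textbf{universal odometer} is the translation by $1$ on $\varprojlim\Z/n!\Z$. By the Halmos--von Neumann theorem, every system with discrete spectrum is a translation on a compact metrizable abelian group with its Haar measure.

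A \textbf{rank-one} system is built from towers $\mathcal R_n$ of heights $h_n$, where $\mathcal R_{n+1}$ is obtained by cutting $\mathcal R_n$ into columns of equal width and stacking them, with $\sigma_n$ new levels (the \textbf{spacers}) inserted. Any such data with $\sum\sigma_n/h_{n+1}<\infty$ define a system (see~\cite[Section~3.1]{Cor}).

\begin{definition}[see~\cite{Fer84,Fer97}]\label{deflr1}
A system has \textbf{local rank one} if there is $\beta>0$ with the following property. For every finite partition $P$ and every $\eps>0$, there is a tower of measure at least $\beta$ such that $P$ is constant on each level once an \textbf{error set} of measure at most $\eps$ is removed from $X$.
\end{definition}

Refining $P$ into small atoms forces the height of the tower to be as large as we wish. A system has \textbf{finite rank} if, for some $r$, every finite partition can be approximated by unions of levels of $r$ disjoint towers which almost cover $X$. Keeping the largest tower shows that it has local rank one.

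\paragraph{Even Kakutani equivalence.}
Two systems are \textbf{evenly Kakutani equivalent} if they induce conjugate maps on two sets of the same positive measure. The class of the universal odometer consists of the loosely Bernoulli systems with zero entropy, and these have the following property~\cite{ORW}.
\begin{itemize}
\item[(LB)] For every finite partition, every $\eps>0$ and every large enough $N$, there is a word $v$ of length $N$ such that, for $x$ in a set of measure at least $1-\eps$, the name of length $N$ of $x$ has a common subsequence with $v$ of length at least $(1-\eps)N$.
\end{itemize}

\paragraph{Quantitative orbit equivalence.}
If $y$ is in the $T$-orbit of $x$, let $\ell_T(x,y)$ be the integer such that $y=T^{\ell_T(x,y)}x$. When $T$ and $S$ have the same orbits, we set
\[J(T|S)(x)=|\ell_S(x,Tx)-1|=|c_T(x)-1|.\]
This function vanishes exactly where $Tx=Sx$. Summing along the orbit gives
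\begin{equation}\label{chain}
|\ell_T(x,y)|\leq K\ \Longrightarrow\ |\ell_S(x,y)-\ell_T(x,y)|\leq\sum_{-K\leq j<K}J(T|S)(T^jx).
\end{equation}

A map $\varphi\colon\R_+\to\R_+$ is \textbf{admissible} if it is concave, non-decreasing and sublinear, with $\varphi(0)=0$ and $\varphi(1)\geq1$. It is then subadditive, and $\varphi(t)/t$ is non-increasing. Every sublinear map is bounded on the positive integers by an admissible one, of the form $\min(C_0t,\inf_{k\geq1}(C_k+t/k))$ with constants $C_k\geq1$. So it suffices to prove Theorems~\ref{thA} and~\ref{thD} for admissible maps.

For such a map and an $\N$-valued function $F$ on a probability space, we set
\[
\G_\varphi(F)=\int\varphi(F)\,\mathrm d\mu,\qquad \G^*_\varphi(F)=\G_\varphi(F)+\sup_{t>0}t\,\mu(F\geq t).
\]
These functionals are called \textbf{gauges}. The choice $\varphi(t)=\min(t,1)$ gives the gauge $\G_0(F)=\mu(F\neq0)$. Every gauge $\G$ satisfies $\G\geq\G_0$ and depends only on the function $t\mapsto\mu(F\geq t)$, in a monotone way. Subadditivity and the union bound give, for every integer $k\geq1$,
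\begin{equation}\label{gauge}
\G(kF)\leq k\G(F),\quad \G\Big(\sum_{i=1}^kF_i\Big)\leq k\sum_{i=1}^k\G(F_i),\quad \G\Big(\sum_{n\geq1}F_n\Big)\leq\sum_{n\geq1}2^n\G(F_n).
\end{equation}

\section{Sortable systems}\label{secsort}

\subsection{Definition and block rotations}

Let $\Sym_N$ be the group of permutations of $[N]$ which fix $0$ and $N-1$, extended to $\Z$ by the identity. For $\pi\in\Sym_N$, put $J_\pi(i)=|\pi(i+1)-\pi(i)-1|$. Given a measurable family $\pi=(\pi_x)_{x\in X}$ in $\Sym_N$, we regard $J_\pi$ and $J_{\pi^{-1}}$ as functions of $(x,i)\in X\times[N]$. This space carries the product of $\mu$ and the uniform probability measure.

\begin{definition}
Let $\G_1,\G_2$ be gauges. A system $T$ is \textbf{$(\G_1,\G_2)$-sortable} if, for every finite partition $P$, every $\delta>0$ and every large enough $N$, there are a word $W$ of length $N$ and a measurable family $(\pi_x)$ in $\Sym_N$ such that:
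\begin{enumerate}
\item[(S1)] $P(T^ix)=W_{\pi_x(i)}$ outside a subset of $X\times[N]$ of measure at most $\delta$;
\item[(S2)] $\G_1(J_\pi)\leq\delta$ and $\G_2(J_{\pi^{-1}})\leq\delta$.
\end{enumerate}
\end{definition}

This property is invariant under conjugacy. Our main tool to check it is the following kind of permutation. A \textbf{block rotation} is an element of $\Sym_N$ which acts as a cyclic rotation on each of some disjoint subintervals of $\{1,\ldots,N-2\}$ and fixes the other points. When an interval is rotated by $s$, all but at most $|s|$ of its points $i$ are sent to $i+s$.

\begin{lemma}\label{rotation}
Let $L_1,\ldots,L_m$ be positive integers with $L_{k+1}\geq2L_k$, and let $(\pi_x)$ be a measurable family of block rotations. Suppose that each rotated interval has a type $k\in\{1,\ldots,m\}$, that intervals of type $k$ have length at most $L_k$, and that their number is at most $aN/L_k$ on average over $x$. Then, for every admissible $\varphi$,
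\[\G^*_\varphi(J_{\pi^{\pm1}})\leq12a+3am\,\frac{\varphi(L_1)}{L_1}.\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{rotation}]
The family of inverses has the same form, so we only consider $\pi$. If $\pi_I$ denotes the rotation of the single interval $I$, then $J_{\pi_x}\leq\sum_IJ_{\pi_I}$. Each $J_{\pi_I}$ is bounded by $|I|$ and is supported on at most three points. Hence $\G_\varphi(J_\pi)\leq3a\sum_k\varphi(L_k)/L_k$. At any point, at most two terms of the sum over $I$ are non-zero. The set $\{J_\pi\geq t\}$ therefore has measure at most $\sum_{L_k\geq t/2}3a/L_k\leq12a/t$.
\end{proof}

\subsection{Systems of local rank one}

\begin{proposition}\label{lr1}
A system of local rank one is $(\G^*_\varphi,\G^*_\varphi)$-sortable for every admissible $\varphi$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{lr1}]
Fix $P$ and $0<\gamma<1/2$, and write $\mu^2=\mu\otimes\mu$.

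\paragraph{Step 1: Choosing the towers.}
Given a tower of measure at least $\beta$ and height $h\geq1/\gamma$, let $E$ be the set of pairs of points of the tower whose levels differ by at most $\gamma h$. Counting levels gives
\begin{equation}\label{sections}
\mu^2(E)\geq\gamma\beta^2,\qquad \mu(\{x\mid(x,y)\in E\})\leq3\gamma\ \text{ for every }y.
\end{equation}
Moreover each of $T\times\mathrm{id}$ and $\mathrm{id}\times T$ changes $E$ by a set of measure at most $4/h$. So, for any $A\subseteq X^2$ and $R\geq1$, the number $\mu^2(E\cap A)$ is within $8R/h$ of
\[\int_E\frac1{R^2}\sum_{a,b\in[R]}\mathbf 1_A(T^ax,T^by)\,\mathrm d\mu^2.\]
By the mean ergodic theorem, the integrand tends to $\mu^2(A)$ in $\ld^1$ as $R\to\infty$. For fixed $A$, it follows that $\mu^2(E\cap A)-\mu^2(E)\mu^2(A)$ tends to $0$ as $h\to\infty$, uniformly over the towers.

Take $m$ with $(1-\gamma\beta^2)^m\leq\gamma$. We successively choose $m$ towers as in Definition~\ref{deflr1}, with error sets of measure at most $\gamma/m$, heights $h_k$ and associated sets $E_k$. By the previous paragraph, applied to the complement of $E_1\cup\ldots\cup E_{k-1}$, we can arrange that
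\[
\mu^2(E_1\cup\ldots\cup E_m)\geq1-2\gamma,\qquad h_{k+1}\geq\frac{m}{\gamma}h_k,\qquad\frac{\varphi(h_1)}{h_1}\leq\frac1m.
\]

\paragraph{Step 2: Matching two names.}
Let $N\geq2h_m/\gamma$ and $(x,y)\in X^2$. Suppose that $T^ax$ and $T^by$ lie in the base of the $k$-th tower and that $|b-a|\leq\gamma h_k$. We then call $[a,a+h_k)\cap[b,b+h_k)$ a \textbf{$k$-encounter}, with offset $s=b-a$. Its length lies between $h_k/2$ and $h_k$, and for $i$ in it, $T^ix$ and $T^{i+s}y$ are in the same level. The $k$-encounters partition the set of times $i$ such that $(T^ix,T^iy)\in E_k$.

For $k=m,m-1,\ldots,1$ in this order, select all the $k$-encounters which are contained in $\{1,\ldots,N-2\}$ and are disjoint from those already selected. Let $\pi_{x,y}$ rotate each selected encounter by its offset. We have $P(T^ix)=P(T^{\pi_{x,y}(i)}y)$ except in the following cases, whose measures are taken in $X^2\times[N]$.
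\begin{itemize}
\item The time $i$ is in no encounter. This has measure at most $2\gamma$.
\item It is in an encounter, but in no selected one. Then it is among the first or last $h_m$ times, or it is one of the $2h_{k-1}$ times bordering a selected $k$-encounter for some $k\geq2$. There are at most $2N/h_k$ selected $k$-encounters, so this has measure at most $\gamma+\sum_{k\geq2}4h_{k-1}/h_k\leq5\gamma$.
\item It is in a selected encounter of offset $s$ and $\pi_{x,y}(i)\neq i+s$. This has measure at most $2\gamma$.
\item One of $T^ix$ and $T^{\pi_{x,y}(i)}y$ is in an error set. Since $\pi_{x,y}$ is a permutation, this has measure at most $2\gamma$.
\end{itemize}
By Fubini's theorem, there is $y$ such that (S1) holds with error $11\gamma$, where $W$ is the name of $y$ and $\pi_x=\pi_{x,y}$. For this $y$, the second inequality in~\eqref{sections} shows that the average number of selected $k$-encounters is at most $6\gamma N/h_k$. Lemma~\ref{rotation} gives $\G^*_\varphi(J_{\pi^{\pm1}})\leq90\gamma$, and $\gamma$ is arbitrary.
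\end{proof}

\subsection{Loosely Bernoulli systems}

\begin{proposition}\label{lb}
A loosely Bernoulli system with zero entropy is both $(\G_\varphi,\G_0)$-sortable and $(\G_0,\G_\varphi)$-sortable, for every admissible $\varphi$.
\end{proposition}

We will slightly stretch or compress the word given by (LB), so that the drift of the matching always has the same sign.

\begin{lemma}\label{stretch}
Let $m\geq4$, $N\geq2m$ and $e(j)=j+\lfloor j/m\rfloor$. Let $\sigma\colon D\to[N]$ be strictly increasing, where $D\subseteq[N]$ has at least $(1-m^{-2})N$ elements, and let $g$ be one of the partial maps $e\circ\sigma$ and $\sigma\circ e$. There is $\rho\in\Sym_N$ which coincides with $g$ on at least $(1-12/m)N$ points, and such that $J_\rho$ is supported on at most $5N/m$ points and has sum at most $3N$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{stretch}]
Put $Z=[N]\setminus D$. Call an integer crowded if it lies in an interval in which $Z$ has density at least $1/(4m)$. A finite family of intervals has a subfamily with the same union and multiplicity at most two, so there are at most $8m|Z|\leq8N/m$ crowded integers. Let $M=\lfloor N-3N/m\rfloor$. Let $G$ be the set of $i\in\{1,\ldots,M\}$ such that $i$ is not crowded (if $g=e\circ\sigma$), or such that $e(i)$ is not crowded (if $g=\sigma\circ e$). Then $g$ is defined on $G$ and $|G|\geq(1-12/m)N$.

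We claim that $g(i)-i$ is non-decreasing and non-negative on $G$. Take $i'<i$ in $G$ and put $n=i-i'$. Let $k$ be the number of points of $Z$ in $(i',i]$ in the first case, and in $(e(i'),e(i)]$ in the second. This interval has at most $2n$ points, so $k<n/(2m)$. In the two cases we get respectively
\[
g(i)-g(i')\geq n-k+\Big\lfloor\frac{n-k}{m}\Big\rfloor\geq n,\qquad g(i)-g(i')\geq n+\Big\lfloor\frac nm\Big\rfloor-k\geq n.
\]
The same computation with $n=i$ and the interval $[0,i]$ or $[0,e(i)]$ gives $g(i)\geq i$. Also $\sigma(j)\leq j+N/m^2$ on $D$, so $g(i)-i\leq2N/m$.

For $0\leq i\leq M$, let $d(i)$ be the maximum of $0$ and of the numbers $g(i')-i'$ with $i'\in G$, $i'\leq i$, and put $\rho(i)=i+d(i)$. This map is strictly increasing, coincides with $g$ on $G$, and satisfies $\rho(0)=0$ and $\rho(M)\leq N-2$. Complete it to an element of $\Sym_N$ which is increasing on $\{M+1,\ldots,N-1\}$. The function $J_\rho$ is non-zero at no more than $d(M)\leq2N/m$ points before $M$, and at no more than $3N/m$ other points. Its sum over each of the two increasing pieces is at most $N$, and $J_\rho(M)\leq N$.
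\end{proof}

\begin{proof}[Proof of Proposition~\ref{lb}]
Fix $m\geq5$ and apply (LB) with $\eps=m^{-2}$. For the exceptional points $x$ we take $\pi_x=\mathrm{id}$. Let $u$ be the name of any other point $x$.

For the first assertion, choose $\sigma$ as in the lemma with $u_i=v_{\sigma(i)}$, and take $g=e\circ\sigma$ and $\pi_x=\rho$. Let $W$ be any word with $W_{e(j)}=v_j$ whenever $e(j)<N$. For the second assertion, choose $\sigma$ with $v_j=u_{\sigma(j)}$, and take $g=\sigma\circ e$ and $\pi_x=\rho^{-1}$. Let $W$ be any word with $W_j=v_{e(j)}$ whenever $e(j)<N$.

In both cases $W$ does not depend on $x$, and (S1) holds with error $13/m$. By concavity, $\G_\varphi(J_\rho)\leq\frac5m\varphi(\frac{3m}5)$. The supports of $J_\rho$ and $J_{\rho^{-1}}$ have the same size, so $\G_0(J_{\rho^{-1}})\leq5/m$. All these bounds tend to $0$ as $m\to\infty$.
\end{proof}

\section{From sortable systems to the universal odometer}\label{secoe}

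\subsection{Refining a clock}

A \textbf{clock} of period $h$ for $T$ is a measurable map $\theta\colon X\to\Z/h\Z$. Its \textbf{defect} is $\mu(\theta\circ T\neq\theta+1)$. An \textbf{$N$-rearrangement} of $T$ is a system $T'=V^{-1}TV$, where $V$ is a p.m.p.\ bijection which moves each point by at most $N$ steps along its $T$-orbit. It has the same orbits as $T$, and since $\ell_{T'}(x,y)=\ell_T(Vx,Vy)$, we have
\begin{equation}\label{additive}
|\ell_{T'}-\ell_T|\leq2N.
\end{equation}
In the next lemma, it is essential that $N$ does not depend on $\eta'$.

\begin{lemma}\label{clock}
Fix gauges $\G_1,\G_2$. For all $h\geq1$ and $0<\delta\leq1$, there is $\eta(h,\delta)>0$ with the following property. Let $T$ be $(\G_1,\G_2)$-sortable, $\theta$ a clock of period $h$ and defect at most $\eta(h,\delta)$, $Q$ a finite partition and $q\geq1$. There is a multiple $N$ of $qh$ such that, for every $\eta'>0$, some $N$-rearrangement $T'$ of $T$ has a clock $\theta'$ of period $N$ and defect at most $\eta'$, and:
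\begin{enumerate}
\item outside a set of measure at most $\delta$, $\theta'\equiv\theta\bmod h$ and $Q$ is a function of $\theta'$;
\item $\G_1(J(T|T'))\leq\delta$ and $\G_2(J(T'|T))\leq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{clock}]
Take an admissible $\varphi$ with $\G_1,\G_2\leq\G^*_\varphi$. Choose integers $m\geq100/\delta$ and $L_1\geq mh$ with $\varphi(L_1)/L_1\leq1/m$, and set
\[
L_k=2^{k-1}L_1,\qquad L=L_m,\qquad\eta=\eta(h,\delta)=\frac1{mL},\qquad\delta_1=\min\Big(\eta,\frac{\delta}{4(2L+1)^2}\Big).
\]
Apply sortability to $P=(Q,\theta)$ and $\delta_1$, with a large multiple $N\geq m(mL+2)$ of $qh$. We get $W$ and $(\pi_x)$. Let $w_j\in\Z/h\Z$ be the second coordinate of $W_j$.

\paragraph{Step 1: Aligning the word with the old clock.}
Suppose that $j\leq N-2$ and $w_{j+1}\neq w_j+1$, and write $j=\pi_x(i)$. Then $J_{\pi_x}(i)\neq0$, or the equality in (S1) fails at $i$ or $i+1$, or $\theta(T^{i+1}x)\neq\theta(T^ix)+1$. Averaging over $x$, we see that there are at most $4\eta N$ such indices $j$.

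Cut $\{1,\ldots,N-2\}$ into pieces of length $mL$ and a shorter remainder. Cut each piece into $m$ segments of length $L$, and its $k$-th segment into intervals of length $L_k$. Whenever $w_j-j$ is constant on one of these intervals, equal to $s\in[h]$ modulo $h$, rotate the interval by $s$. The resulting block rotation $\rho$ moves points by at most $L$. It satisfies $\rho(j)\equiv w_j\bmod h$ except for a proportion of indices at most
\[4\eta L+\frac h{L_1}+\frac{mL+2}N\leq\frac6m.\]
Lemma~\ref{rotation}, with $a=1/m$, gives $\G_\varphi^*(J_{\rho^{\pm1}})\leq15/m$.

Put $\kappa_x=\rho\pi_x$. Outside a subset of $X\times[N]$ of measure at most $\delta_1+6/m\leq\delta/2$, we have
\begin{equation}\label{aligned}
\theta(T^ix)\equiv\kappa_x(i)\bmod h\qquad\text{and}\qquad P(T^ix)=W_{\rho^{-1}(\kappa_x(i))}.
\end{equation}
Moreover
\[
J_{\kappa_x}(i)\leq J_\rho(\pi_x(i))+(2L+1)J_{\pi_x}(i),\qquad
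J_{\kappa_x^{-1}}(j)\leq J_{\rho^{-1}}(j)+\sum_{|k|\leq L}J_{\pi_x^{-1}}(j+k).
\]
For the first inequality, distinguish whether $J_{\pi_x}(i)$ vanishes. For the second, sum the increments of $\pi_x^{-1}$ between $\rho^{-1}(j)$ and $\rho^{-1}(j+1)$. By~\eqref{gauge}, both $\G_1(J_\kappa)$ and $\G_2(J_{\kappa^{-1}})$ are at most $30/m+2(2L+1)^2\delta_1\leq\delta$.

\paragraph{Step 2: Rearranging the orbits.}
Now let $\eta'>0$ and $M\geq2/\eta'$. Let $R$ be the finite partition which records $\kappa_x$ and the $P$-name of length $N$ of $x$. Take a tower of height $MN$ whose complement has measure at most $\min(\delta,\eta')/2$ and whose base $B$ is independent of $\bigvee_{j\in[M]}T^{-jN}R$. Then $C=\bigcup_{j\in[M]}T^{jN}B$ is independent of $R$ and $\mu(C)\leq1/N$. Hence, for every $E\subseteq X\times[N]$ with $R$-measurable sections, the measure of $\{T^ix\mid x\in C,\ (x,i)\in E\}$ is at most the measure of $E$.

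For $x\in C$ and $i\in[N]$, set $V(T^ix)=T^{\kappa_x(i)}x$ and $\theta'(T^ix)=\kappa_x(i)$. Outside the tower, set $V=\mathrm{id}$ and $\theta'=0$. Let $T'=V^{-1}TV$. On the tower, $\theta'\circ V^{-1}$ is the level modulo $N$, so the defect of $\theta'$ for $T'$ is at most $\eta'/2+1/M\leq\eta'$. The first assertion follows from~\eqref{aligned}. Since $\kappa_x$ fixes $0$ and $N-1$, the functions $J(T|T')$ and $J(T'|T)$ vanish outside the tower, and at $T^ix$ they equal $J_{\kappa_x}(i)$ and $J_{\kappa_x^{-1}}(\kappa_x(i))$. This gives the second assertion.
\end{proof}

\subsection{The construction}

\begin{proposition}\label{main}
Let $T$ be $(\G_1,\G_2)$-sortable, let $S$ be $(\G_2,\G_1)$-sortable and let $0<\eps\leq1$. There are an orbit equivalence between them and bounded $\N$-valued functions $F_n,F'_n$ such that
\[
J(T|S)\leq\sum_{n\geq1}F_n,\quad J(S|T)\leq\sum_{n\geq1}F'_n,\quad\G_1(F_n)\leq\eps4^{-n},\quad\G_2(F'_n)\leq\eps4^{-n}.
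\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{main}]
Let $\eta(h,\delta)$ be valid in Lemma~\ref{clock} for both orders of the gauges. Let $(Q_n)_{n\text{ odd}}$ be an increasing sequence of finite partitions generating the $\sigma$-algebra of the space of $T$, and let $(Q_n)_{n\text{ even}}$ be one for $S$.

\paragraph{Step 1: The induction.}
Start from $T_0=T$ and $S_0=S$, with clocks of periods $N_{-1}=N_0=1$. At an odd stage $n$, Lemma~\ref{clock} is applied to $T_{n-1}$ and its clock. It yields an integer $N_n$, a system $T_n$ and a clock $\theta_n$, and we put $S_n=S_{n-1}$. At an even stage the roles are exchanged. With
\[K_n=1+2(N_1+\ldots+N_n),\qquad\delta_n=\frac{\eps}{4^{n+1}K_{n-1}^3},\]
the parameters at stage $n$ are
\[h=N_{n-2},\quad\delta=\delta_n,\quad Q=Q_n,\quad q=n!,\quad\eta'=\min\big(\delta_n,\eta(N_n,\delta_{n+2})\big).\]
The last choice allows the lemma to be applied at stage $n+2$. It involves $N_{n+1}$, but this is not circular, because the lemma provides $N$ before $\eta'$ is specified. We determine, in this order: $N_1$; $N_2$; $(T_1,\theta_1)$; $N_3$; $(S_2,\theta_2)$; $N_4$; $(T_3,\theta_3)$; and so on.

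\paragraph{Step 2: The limit is the universal odometer.}
We have $\mu(T_n\neq T_{n-1})\leq\delta_n$, and the same bound for the inverses. By the Borel--Cantelli lemma, there is a p.m.p.\ bijection $U$ such that, for almost every $x$ and every $j\in\Z$, $T_n^jx=U^jx$ for all large $n$. Its orbits are contained in those of $T$. Conversely, $|\ell_{T_n}(x,Tx)|\leq K_n$ by~\eqref{additive}, and $\mu(U\neq T_n)\leq2\delta_{n+1}$. So $Tx$ is in the $U$-orbit of $x$ outside a set of measure at most $4K_n\delta_{n+1}$, which tends to $0$. Thus $U$ and $T$ have the same orbits.

For odd $k$, the sequence $(\theta_n\bmod N_k)_{n\geq k\text{ odd}}$ is almost surely eventually constant. Call its limit $\Theta_k$. We have $\Theta_{k+2}\equiv\Theta_k\bmod N_k$, and $\Theta_k\circ U=\Theta_k+1$ since the defects tend to $0$. Moreover $Q_k$ is a function of $\Theta_k$ outside a set of measure at most $2\delta_k$, so the maps $\Theta_k$ generate the $\sigma$-algebra. They therefore conjugate $U$ to the translation by $1$ on $\varprojlim\Z/N_k\Z$. This is the universal odometer because $k!$ divides $N_k$.

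The same holds for $(S_n)$. We identify the two spaces so that both limits are equal to $U$. Then all the systems $T_n$ and $S_n$ have the same orbits.

\paragraph{Step 3: Quantifying the cocycles.}
Fix $x$ and put $a_n=\ell_{T_n}(x,Tx)$ and $b_n=\ell_{S_n}(x,Tx)$, so that $J(T|S)(x)=|b_0-a_0|$. Both sequences are eventually equal to $\ell_U(x,Tx)$. Let $n$ be the least index with $a_n=b_n$. If $n=0$, then $J(T|S)(x)=0$. Otherwise, write $K=K_{n-1}$. By~\eqref{additive}, we have $|a_{n-1}|\leq K$ and
\[|b_0-a_0|\leq|b_{n-1}-a_{n-1}|+K-1\leq K|b_{n-1}-a_{n-1}|.\]
If $n$ is odd, then $b_{n-1}=b_n=a_n$, so $|b_{n-1}-a_{n-1}|=|a_n-a_{n-1}|$. If $n$ is even, then $a_{n-1}=a_n=b_n$, so $|b_{n-1}-a_{n-1}|=|b_{n-1}-b_n|$ and $|b_n|\leq K$. In both cases~\eqref{chain} gives $J(T|S)(x)\leq F_n(x)$, where
\[
F_n=K_{n-1}\sum_{-K_{n-1}\leq j<K_{n-1}}
\begin{cases}
J(T_{n-1}|T_n)\circ T_{n-1}^j&\text{if $n$ is odd},\\
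J(S_n|S_{n-1})\circ S_n^j&\text{if $n$ is even}.
\end{cases}
\]
This function is bounded, by~\eqref{additive}. By Lemma~\ref{clock} and the order of the gauges in the hypotheses, each summand has $\G_1$-gauge at most $\delta_n$. So~\eqref{gauge} gives $\G_1(F_n)\leq4K_{n-1}^3\delta_n=\eps4^{-n}$. The bound for $J(S|T)$ is symmetric.
\end{proof}

\subsection{Proofs of Theorems~\ref{thA} and~\ref{thD}}

\begin{proof}[Proof of Theorem~\ref{thA}]
We may assume that $\varphi$ is admissible and $\eps\leq1$. By Proposition~\ref{lr1}, Proposition~\ref{main} applies with $\G_1=\G_2=\G^*_\varphi$. Then~\eqref{gauge} gives $\G_\varphi^*(|c_T-1|)\leq\eps$, which proves $\varphi$-integrability and the first tail bound. Given $k$, the function $F_1+\ldots+F_k$ is bounded, so for large $t$ we have
\[t\,\mu(|c_T|\geq t)\leq t\,\mu\Big(\sum_{n>k}F_n\geq\frac t2\Big)\leq2\sum_{n>k}2^{-n}.\]
Hence $\mu(|c_T|\geq t)=o(1/t)$. The same argument applies to $c_S$.
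\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}]
We may assume that $\varphi$ is admissible. By Proposition~\ref{lb}, Proposition~\ref{main} applies with $\G_1=\G_\varphi$, $\G_2=\G_0$ and $\eps=1$. We get $\G_\varphi(|c_T-1|)\leq1$.
\end{proof}

\section{Optimality}\label{secopt}

Both counterexamples rely on the following obstruction.

\begin{lemma}\label{obstruction}
Let $X$ be a compact metrizable abelian group with Haar measure $\mu$, and let $\Phi_z$ be the translation by $z$. Let $(a_n)$ be finite partitions of $X$ whose largest atoms have measure tending to $0$. Then
\[\sum_n\ \sup_{z\in X}\mu\big(a_n\circ\Phi_z=a_n,\ a_{n+1}\circ\Phi_z\neq a_{n+1}\big)=+\infty.\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{obstruction}]
Otherwise, take $n$ such that the sum from $n$ onwards is at most $1/4$. For $z$ in a neighbourhood of $0$, we have $\mu(a_n\circ\Phi_z=a_n)\geq3/4$, and hence $\mu(a_k\circ\Phi_z=a_k)\geq1/2$ for all $k\geq n$. This neighbourhood has positive measure, whereas $\int\mu(a_k\circ\Phi_z=a_k)\,\mathrm d\mu(z)=\sum_a\mu(a_k=a)^2$ tends to $0$.
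\end{proof}

\subsection{A weak law of large numbers for the cocycles}

For a bijection $\pi$ of $\Z$ and $n\geq1$, we set
\[\mathcal E_n(\pi)=\sum_{\sigma\in\{\pi,\pi^{-1}\}}\ \sum_{|i|\leq n}\left(\frac{|\sigma(i+1)-\sigma(i)|}{n}\right)^{3/2}.\]

\begin{lemma}\label{isometry}
For every $\eps>0$ there is $\gamma_0>0$ with the following property. If $\pi(0)=0$ and $\mathcal E_n(\pi)\leq\gamma_0$, then there is $s\in\{-1,1\}$ such that $|\pi(i)-si|\leq\eps n$ for all $|i|\leq10^{-5}n$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{isometry}]
Write $\gamma=\mathcal E_n(\pi)$ and note that $\gamma\geq n^{-1/2}$. Let $r=\lceil\sqrt\gamma\,n\rceil$ and $u_0=20r$. Then $r/n\to0$ as $\gamma\to0$. We assume $\gamma$ so small that $r\leq n/200$ and $(u_0/n)^3\geq10^8\gamma^2$.

For $\sigma=\pi^{\pm1}$, an interval of integers $I$ is \textbf{$(u,R)$-steep} if $|I|\leq u/10$ and there are $i,i'\in I$ with $|i|\leq R$, $|\sigma(i)|\leq R$ and $|\sigma(i')-\sigma(i)|\geq u$.

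\paragraph{Step 1: There is no $(u_0,n/2)$-steep interval.}
Suppose that there is one. Put $u_j=100^{-j}u_0$, $R_0=n/2$ and $R_{j+1}=R_j+2u_j$, so that $R_j+u_j\leq n$. We show by induction that one of $\pi$, $\pi^{-1}$ has $10^{6j}$ disjoint $(u_j,R_j)$-steep intervals. This is absurd once $u_j<10$.

Assume this for $\sigma$ at rank $j$. Write $k=10^{6j}$, $u=u_j$, $R=R_j$ and $m_0=4\gamma^2n^3/(ku)^2$. Then
\begin{equation}\label{growth}
\frac{u}{8m_0}=10^{6j}\,\frac{(u_0/n)^3}{32\gamma^2}\geq10^{6(j+1)}.
\end{equation}
A \textbf{step} is a real segment joining $\sigma(l)$ to $\sigma(l+1)$, with $|l|\leq n$. Call it long if its length exceeds $m_0$, and short otherwise. The total length of the long steps is at most $m_0^{-1/2}\gamma n^{3/2}=ku/2$. So in one of the $k$ steep intervals, say $I$ with its points $i$ and $i'$, the long steps have total length at most $u/2$.

The steps of $I$ cover a segment $\Delta$ of length $u$ with endpoint $\sigma(i)$. Its short steps thus cover a part of $\Delta$ of length at least $u/2$. In particular $m=\lfloor m_0\rfloor\geq1$, and $m\leq u/1000$ by~\eqref{growth}. Partition $\Z$ into cells of $m$ consecutive integers. Mark each cell which contains the lower endpoint of a short step of $I$ meeting $\Delta$. The short steps with lower endpoint in a given cell cover a length at most $2m$, so at least $u/(4m)$ cells are marked.

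Each marked cell contains a point $p\in\sigma(I)$ with $|p|\leq R+2u$ and $|\sigma^{-1}(p)|\leq R+2u$. If this cell is not $(u/100,R+2u)$-steep for $\sigma^{-1}$, then $\sigma^{-1}$ maps it into the $(u/100)$-neighbourhood of $I$, which has at most $u/8$ points. By injectivity, this happens for at most $u/(8m)$ cells. At least $u/(8m)$ cells are therefore steep, and~\eqref{growth} completes the induction.

\paragraph{Step 2: Passing to the limit.}
By Step 1, if $|i|,|\sigma(i)|\leq n/2$ and $|i'-i|\leq r$, then $|\sigma(i')-\sigma(i)|<20r$. Applying this repeatedly from $\sigma(0)=0$, we get $|\sigma(i)|\leq n/2$ for $|i|\leq n/50$, and then
\[|\sigma(i')-\sigma(i)|\leq20|i'-i|+20r\qquad\text{for }|i|,|i'|\leq n/50.\]
Suppose that the lemma fails along a sequence of pairs $(\pi,n)$ with $\gamma\to0$. By the Arzel\`a--Ascoli argument, along a subsequence the maps $t\mapsto\pi^{\pm1}(\lfloor nt\rfloor)/n$ converge uniformly on $[-1/60,1/60]$ to $20$-Lipschitz maps $f$ and $g$ vanishing at $0$. On $H=[-1/2000,1/2000]$ we have $g\circ f=f\circ g=\mathrm{id}$, so $f$ and $g$ are monotone there. Since $\pi^{\pm1}$ are injective, counting integers shows that neither $f$ nor $g$ decreases the length of a subinterval of $H$. As $f$ maps $[-10^{-5},10^{-5}]$ into $H$, it is an isometry on this interval. So $f=\pm\mathrm{id}$ there, which is a contradiction.
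\end{proof}

\begin{proposition}\label{weaklaw}
Assume that $\tau(t)=o(1/t)$. For all $0<\eps<1$ and $C\geq1$, there is $L_0(\eps,C)$ with the following property. Let $T$ and $S$ have the same orbits, with $\mu(|c|\geq t)\leq C\tau(t)$ for both cocycles and all integers $t\geq1$, and let $L\geq L_0(\eps,C)$ be an integer.
\begin{enumerate}
\item For $x$ outside a set of measure at most $\eps$, there is $s\in\{-1,1\}$ such that $|\ell_S(x,T^ix)-si|\leq\eps L$ for all $|i|\leq L$.
\item For every p.m.p.\ bijection $\Phi$ commuting with $S$, the same statement holds with $\ell_T(\Phi x,\Phi T^ix)$ in place of $\ell_S(x,T^ix)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{weaklaw}]
The bijection $\pi_x(i)=\ell_S(x,T^ix)$ has increments $c_T(T^ix)$, and its inverse has increments $c_S(S^ix)$. For each cocycle,
\[\int\min(|c|,n)^{3/2}\,\mathrm d\mu\leq\frac{3C}2\sum_{t=1}^n\sqrt t\,\tau(t)=o(\sqrt n).\]
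Hence $\int\min(1,\mathcal E_n(\pi_x))\,\mathrm d\mu(x)$ tends to $0$, at a rate depending only on $\tau$ and $C$. The first assertion follows from Markov's inequality and Lemma~\ref{isometry} with $n=10^5L$.

If $\Phi$ commutes with $S$, then $\ell_T(\Phi x,\Phi T^ix)=\pi_{\Phi x}^{-1}(\pi_x(i))$. For the second assertion, we enlarge $L_0$ and apply the first one with $\eps/3$, to $(T,S,L)$ at the point $x$ and to $(S,T,2L)$ at the point $\Phi x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thB}}

\paragraph{The construction.}
Start from a tower $\mathcal R_1$ of height $h_1=4$. Suppose that $\mathcal R_n$ has been built and that $4^n$ divides $h_n$. Choose a multiple $M_n$ of $8^{n+2}$ with $M_n\geq L_0(8^{-n-2},n+1)$. The tower $\mathcal R_{n+1}$ consists of $2^n$ consecutive \textbf{zones}, indexed by $j\in[2^n]$. The $j$-th zone is made of $M_n$ columns of $\mathcal R_n$, each followed by $j4^{-n}h_n$ spacers. Its pattern thus has period
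\[p_{n,j}=(1+j4^{-n})h_n\in[h_n,2h_n].\]
The height $h_{n+1}$ is a multiple of $M_n$, so the induction goes on. Since $\sigma_n/h_{n+1}\leq2^{-n}$, we obtain a rank-one system $T$.

Let $a_n(x)$ be the index of the zone of $x$ in $\mathcal R_{n+1}$, and put $a_n(x)=\ast$ outside this tower. Then $\mu(a_n=\ast)\leq2^{-n}$, and each zone has at most $2^{1-n}h_{n+1}$ levels. So every atom of $a_n$ has measure at most $2^{1-n}$.

\begin{proof}[Proof of Theorem~\ref{thB}]
Suppose that $T$ has the same orbits as a translation $S$ on a compact group, with tails bounded by $C\tau$. Let $\Phi$ be any translation, let $n\geq\max(C,4)$ and set
\[B=\{a_{n-1}\circ\Phi=a_{n-1}\neq\ast,\ a_n\circ\Phi\neq a_n\}.\]
We prove that $\mu(B)\leq44\cdot2^{-n}$. Since $\mu(a_{n-1}=\ast)\leq2^{1-n}$, this contradicts Lemma~\ref{obstruction}.

Put $L=4^{n+1}h_n$ and $f_x(i)=\ell_T(\Phi x,\Phi T^ix)$. We have $L\geq M_{n-1}\geq L_0(8^{-n-1},n)$. Call $x$ good if:
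\begin{itemize}
\item there is a sign $s$ with $|f_x(i)-si|\leq2^{-n}h_n$ for all $|i|\leq L$;
\item $x$ and $\Phi x$ lie in $\mathcal R_{n+1}$, more than $2L$ levels away from the ends of their zones.
\end{itemize}
By Proposition~\ref{weaklaw} and the inequality $M_n\geq8^{n+2}$, the other points have measure at most $5\cdot2^{-n}$.

Fix a good point $x$. We count the times $i\in[L]$ with $T^ix\in B$. For all $i\in[L]$, the point $T^ix$ stays in the zone $j$ of $x$, and $\Phi T^ix$ stays in the zone $j'$ of $\Phi x$. If $j=j'$, there is no such time. Otherwise, write $p=p_{n,j}$ and $p'=p_{n,j'}$, and let $\alpha,\alpha'$ be the positions of $x,\Phi x$ in their zones. If $T^ix\in B$, then $T^ix$ and $\Phi T^ix$ lie in the same zone of $\mathcal R_n$. Their levels $\lambda,\lambda'\in[h_n]$ satisfy
\[\lambda\equiv\alpha+i\bmod p,\qquad\lambda'\equiv\alpha'+f_x(i)\bmod p',\qquad|\lambda-\lambda'|\leq4\cdot2^{-n}h_n.\]
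Since $|p-p'|\leq2^{-n}h_n$, we get $|\lambda/p-\lambda'/p'|\leq5\cdot2^{-n}$. Consequently
\[\frac\alpha p-\frac{\alpha'}{p'}+iv,\qquad\text{where }v=\frac1p-\frac s{p'},\]
is within $6\cdot2^{-n}$ of an integer.

Now $|v|\geq|p-p'|/(pp')\geq1/L$ and $|v|\leq2/h_n\leq2^{-n}$. As $i$ ranges over $[L]$, this arithmetic progression comes within $6\cdot2^{-n}$ of at most $L|v|+2\leq3L|v|$ integers. For each of them, it does so at most $13\cdot2^{-n}/|v|$ times. There are thus at most $39\cdot2^{-n}L$ times $i\in[L]$ with $T^ix\in B$. Integrating over $x$ gives $\mu(B)\leq44\cdot2^{-n}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thC}}

By Dye's theorem, we may assume that $X=\{0,1\}^{\N}$ is the group of $2$-adic integers, with digits $x_0,x_1,\ldots$, and that $S$ has the same orbits as $U\colon x\mapsto x+1$.

\paragraph{Almost invariant functions.}
For a system $R$ and a measurable function $f$, let $\partial_Rf$ be the measure of $\{f\circ R\neq f\}$. If $R$ and $R'$ have the same orbits, then
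\[\partial_{R'}f\leq2m\,\partial_Rf+\mu(|\ell_R(x,R'x)|\geq m)\qquad\text{for every }m\geq1.\]
For $\eta>0$, put $m=\lceil\eta^{-1/2}\rceil$ and
\[\omega(\eta)=2m\eta+\sqrt{\tau(m)}+\mu(|\ell_U(x,Sx)|\geq m)+\mu(|\ell_S(x,Ux)|\geq m).\]
Then $\omega(\eta)\to0$ as $\eta\to0$, and the implication
\begin{equation}\label{transfer}
\partial_Rf\leq\eta\ \Longrightarrow\ \partial_{R'}f\leq\omega(\eta)
\end{equation}
holds for all $\eta$ when $\{R,R'\}=\{S,U\}$. It also holds for all small enough $\eta$, independently of $f$, when $R$ and $R'$ have the same orbits with tails $O(\tau)$.

\paragraph{The change of measure.}
Let $4=d_1<d_2<\ldots$ be even integers, to be chosen later. Put
\[s_k(x)=x_{d_k},\qquad\xi(x)=\sum_{j\geq0}2^{-j-1}x_{2j+1}.\]
The $s_k$ are independent fair bits, and $\xi$ is uniform on $[0,1]$ and independent of them. For $n\geq0$, let $I_n=\{2^n,\ldots,2^{n+1}-1\}$ and $a_n=(s_k)_{k\in I_n}$. Following the idea of~\cite{DFST}, we bias the bits of $a_n$ in a way which encodes $a_{n+1}$.

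There is a map $\Gamma_n\colon\{0,1\}^{I_{n+1}}\to[64]^{I_n}$ whose values at any two distinct points differ in at least half of their coordinates. Indeed, with $m=2^n$, at most $2^m64^{m/2}=16^m$ words differ from a given one in fewer than $m/2$ coordinates, so a greedy choice provides $64^m/16^m=4^m$ words. For $k\in I_n$, set
\[p_k=\frac12+2^{-8-3n/4}\,\Gamma_n(a_{n+1})_k\in\Big[\frac12,\frac34\Big],\qquad g_k=1+(2p_k-1)(2s_k-1).\]
The function $p_k$ depends only on the bits $s_j$ with $j>k$. The numbers $\beta_k=\sup|2p_k-1|$ are square summable, whereas
\begin{equation}\label{code}
a_{n+1}(x)\neq a_{n+1}(x')\ \Longrightarrow\ \sum_{k\in I_n}|p_k(x)-p_k(x')|\geq2^{n/4-9}.
\end{equation}

Integrate $s_k,\ldots,s_l$ in this order. This shows that, conditionally on the later bits, $g_k\cdots g_l$ has mean $1$ and second moment at most $\prod_{j\geq k}(1+\beta_j^2)$. For $l>k$, we deduce
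\[\|g_1\cdots g_l-g_1\cdots g_k\|_2^2\leq\prod_{j\geq1}(1+\beta_j^2)\,\Big(\prod_{j>k}(1+\beta_j^2)-1\Big).\]
So $g_1\cdots g_k$ converges in $\ld^2$ to a function $D\geq0$ of mean $1$, whose distribution does not depend on $(d_k)$. The function $r=\lfloor D+\xi\rfloor$ has mean $1$, and $\|r\|_2\leq\Lambda$ where $\Lambda=\|D\|_2+1$.

\paragraph{The construction.}
Let $Y=\{(x,i)\mid0\leq i<r(x)\}$, and let $\nu$ be the product of $\mu$ and the counting measure, which is a probability measure on $Y$. The map $T$ goes up each column, and sends the top of the column over $x$ to the bottom of the next non-empty column along the $S$-orbit of $x$. On $\{r\geq1\}\times\{0\}$ it induces the map which $S$ induces on $\{r\geq1\}$, and these two sets have the same measure. So $T$ is a system evenly Kakutani equivalent to $S$. We view functions on $X$ as functions on $Y$. By the Cauchy--Schwarz inequality, the largest atom of $a_n$ has $\nu$-measure tending to $0$.

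\begin{lemma}\label{conditional}
If $A\subseteq Y$ satisfies $\partial_T\mathbf 1_A\leq\eta$, then
\[\Big|\int_A(s_k-p_k)\,\mathrm d\nu\Big|\leq\Lambda\sqrt\eta+\Lambda\sqrt{2^{d_k+1}\omega(\eta)}+2^{-d_k/2}.\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{conditional}]
Let $A'$ be the set of $x\in X$ such that $(S^jx,0)\in A$, where $j\geq0$ is least with $r(S^jx)\geq1$. Let $Z$ be the set of $x$ whose column contains a point $y$ with $\mathbf 1_A(Ty)\neq\mathbf 1_A(y)$. Then $\mu(Z)\leq\eta$. For $x\notin Z$, we have $\mathbf 1_{A'}(Sx)=\mathbf 1_{A'}(x)$, and $\mathbf 1_A$ equals $\mathbf 1_{A'}(x)$ on the column over $x$. Hence $\partial_S\mathbf 1_{A'}\leq\eta$, and the integral in the statement is within $\Lambda\sqrt\eta$ of $\int_{A'}r(s_k-p_k)\,\mathrm d\mu$.

By~\eqref{transfer}, $\partial_U\mathbf 1_{A'}\leq\omega(\eta)$. The points with given digits of index greater than $d_k$ form a segment of a $U$-orbit, of length $2^{d_k+1}$. So there is a set $A''$, depending only on these digits, with $\mu(A'\,\Delta\,A'')\leq2^{d_k+1}\omega(\eta)$. Replacing $A'$ by $A''$ accounts for the second term.

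Conditionally on these digits and on all the digits of even index, $\xi$ is uniform on $2^{d_k/2}$ points of $[0,1]$ spaced $2^{-d_k/2}$ apart. The conditional mean of $r$ is thus within $2^{-d_k/2}$ of $D$. Replacing $r$ by $D$ accounts for the third term.

Finally $\int_{A''}g_1\cdots g_l\,(s_k-p_k)\,\mathrm d\mu=0$ for $l\geq k$. Indeed, integrating $s_1,\ldots,s_{k-1}$ removes $g_1,\ldots,g_{k-1}$, and the mean of $g_k(s_k-p_k)$ over $s_k$ is $p_k(1-p_k)-(1-p_k)p_k=0$. We conclude by letting $l\to\infty$.
\end{proof}

We can now choose the integers $d_k$. Let $e(d)$ be $2^{-d}$ plus the measure of the set of $x$ such that $x$ and $Sx$ differ in a digit of index at least $d$. Since $Sx-x$ is an integer, $e(d)\to0$. Given $d_k$, put $e_k=e(d_{k+1})$ and $\eta_k=e_k+\omega^4(e_k)$, where $\omega^4$ is the fourth iterate of $\omega$. We take $d_{k+1}$ so large that, for $\eta=\eta_k$, the first two terms in Lemma~\ref{conditional} have sum at most $2^{-k-1}$. As $d_k\geq2k+2$, we get
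\begin{equation}\label{law}
\partial_T\mathbf 1_A\leq\eta_k\ \Longrightarrow\ \Big|\int_A(s_k-p_k)\,\mathrm d\nu\Big|\leq2^{-k}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thC}]
Suppose that $\Psi\colon Y\to X$ is an orbit equivalence between $T$ and $S$ with tails $O(\tau)$. For $z\in X$, put $\Phi=\Psi^{-1}\Phi_z\Psi$. A prime will denote composition with $\Phi$.

Let $\bar s_k=(s_j)_{j>k}$. This function is constant on columns. If it changes between two consecutive non-empty columns, then it changes at one of the steps of $S$ between them. Hence $\partial_T\bar s_k\leq\partial_S\bar s_k\leq e_k$. Composition with $\Phi_z^{\pm1}$ does not change $\partial_U$, because $\Phi_z$ commutes with $U$. We apply~\eqref{transfer} from $\Psi T\Psi^{-1}$ to $S$, then to $U$, then back to $S$ and to $\Psi T\Psi^{-1}$. For all $k$ beyond a threshold independent of $z$, this gives
\[\partial_T(\bar s_k\circ\Phi^{\pm1})\leq\omega^4(e_k).\]

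For such $k$, let $A$ be measurable with respect to $(\bar s_k,\bar s'_k)$. Then $\Phi(A)$ is measurable with respect to $(\bar s_k\circ\Phi^{-1},\bar s_k)$, so~\eqref{law} applies to both $A$ and $\Phi(A)$. The integrals of $s_k-p_k$ and of $s'_k-p'_k$ over $A$ are therefore at most $2^{-k}$ in absolute value. Applying this to $A\cap\{p_k\geq p'_k\}$ and to $A\cap\{p_k<p'_k\}$, we obtain
\begin{equation}\label{coupling}
\int_A|p_k-p'_k|\,\mathrm d\nu\leq\nu(A\cap\{s_k\neq s'_k\})+4\cdot2^{-k}.
\end{equation}

Let $n$ be large and $B_n=\{a_n=a'_n,\ a_{n+1}\neq a'_{n+1}\}$. For $k\in I_n$, we use~\eqref{coupling} with
\[A_k=\{a_{n+1}\neq a'_{n+1}\}\cap\{s_j=s'_j\text{ for all }j\in I_n\text{ with }j>k\}.\]
Each $A_k$ contains $B_n$, and the sets $A_k\cap\{s_k\neq s'_k\}$ are pairwise disjoint. Summing over $k\in I_n$ and using~\eqref{code}, we find
\[2^{n/4-9}\,\nu(B_n)\leq5.\]
This bound on $\nu(B_n)$ is summable and independent of $z$, which contradicts Lemma~\ref{obstruction} for the partitions $a_n\circ\Psi^{-1}$.

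For the last assertion of the theorem, take $\tau(t)=1/(1+\inf_{u\geq t}\varphi(u))$. By Markov's inequality, every $\varphi$-integrable orbit equivalence has tails $O(\tau)$.
\end{proof}

\end{document}
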